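\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OT}{\mathcal{O}_2}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tm}{\otimes_{\mathrm{min}}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Finite index inclusions]{Finite index inclusions, the weak ideal property, and pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

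\begin{document}

\begin{abstract}
We prove permanence theorems for C*-algebras which are not assumed to be simple, unital, or separable.
\begin{itemize}
\item
Let $A \subset B$ have a conditional expectation of finite index. Then $A$ is residually hereditarily in a given upwards directed class if and only if $B$ is. The same equivalence holds for topological dimension zero and for weak and strong pure infiniteness. Together with a recent theorem of OpenAI, this gives it for pure infiniteness. No exactness is needed.
\item
For any action of any finite group, the algebra, the fixed point algebra, and the crossed product therefore have each of these properties simultaneously. This covers the weak ideal property and residual (SP).
\item
The ideal property behaves differently: it can fail for the crossed product of an AF algebra by $\Z_2$.
\item
The weak ideal property, residual (SP), and topological dimension zero are preserved by minimal tensor products with one exact factor.
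\item
The characterizations of topological dimension zero given by Pasnicu and Phillips hold without separability.
\end{itemize}
\end{abstract}

\maketitle

Several regularity properties of nonsimple C*-algebras say that every nonzero hereditary subalgebra of every quotient lies in some fixed class (Definition~\ref{D_RH} below). The weak ideal property and residual (SP) are of this form. In~\cite{PP3}, Pasnicu and Phillips proved that the weak ideal property implies topological dimension zero, and that for separable algebras topological dimension zero is also of this form. They further proved that every such property is preserved by crossed products by finite abelian $2$-groups. They expected that neither separability nor the restriction on the group is needed. We confirm both expectations. For groups, the natural setting turns out to be an arbitrary inclusion of finite index. In that setting we can also treat pure infiniteness, whose preservation by crossed products by finite groups was left open in~\cite{PP1}.

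For general classes, the theorem on abelian $2$-groups (Corollary~2.3 of~\cite{PP3}) is the best earlier result we know for unrestricted actions. Crossed products by all finite abelian groups were known to preserve topological dimension zero \cite{PP1} and the weak ideal property \cite{PP2}. For any finite group, the weak ideal property was known to pass from the fixed point algebra to the algebra \cite{PP2}, as was topological dimension zero in the separable case \cite{PP3}. Pure infiniteness of crossed products by finite groups was known for simple algebras \cite{JO}, and for Rokhlin actions and algebras with finite primitive ideal space \cite{PP1}. Kirchberg and Sierakowski \cite{KS2} obtained strong pure infiniteness of crossed products under outerness hypotheses. For finite index inclusions of simple algebras, Izumi treated pure infiniteness and Property (SP) (Theorems 3.9 and~5.1 of~\cite{Iz}).

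A recent preprint of OpenAI \cite{OA} shows that purely infinite C*-algebras are strongly purely infinite, and that exact weakly purely infinite C*-algebras are purely infinite. We use the first of these theorems only to pass from strong to ordinary pure infiniteness in Theorem~\ref{T_Main}(\ref{M_PI}) and its corollaries. Nothing else here depends on~\cite{OA}. For exact algebras, our results on pure infiniteness could also be obtained from the second theorem and Proposition~\ref{P_WPI}. That route is not available for nonexact algebras.

The paper is arranged as follows. Section~\ref{S_TDZ} removes separability from the characterizations of topological dimension zero. This is a short reduction to the separable case. Ng, Thiel, and Vilalta have already removed separability from a related characterization in terms of the Cuntz semigroup (Proposition~2.1 of~\cite{NTV}).

Sections~\ref{S_Index} and~\ref{S_PI} contain the main work. In Section~\ref{S_Index} we show that, for a finite index inclusion $A \subset B$, every nonzero hereditary subalgebra of a quotient of $B$ contains a copy of a nonzero hereditary subalgebra of a quotient of~$A$. The proof counts extensions of pure states and uses no form of outerness. In Section~\ref{S_PI} we show that strong pure infiniteness passes from $A$ to~$B$. The main tool is a decreasing sequence in $A$ which stays large on a given compact set of primitive ideals, but whose limit has finite rank in every irreducible representation of~$B$.

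Section~\ref{S_CP} assembles the main result, Theorem~\ref{T_Main}, applies it to finite groups, and shows that it fails for the ideal property. Section~\ref{S_TP} answers Questions 3.14 and~3.15 of~\cite{PP3}, on tensor products, affirmatively. Section~\ref{S_Bun} answers the question at the end of Section~4 of~\cite{PP3}, on bundles, negatively. Numbered references to~\cite{PP3} follow its version of 6~April 2016.

Ideals are closed and two sided, and $K$ is the algebra of compact operators. For $a \in A_+$ we write $\her (a) = \overline{a A a}$, and $\gen{a}$ is the ideal generated by~$a$. Recall that $\her (z^* z) \cong \her (z z^*)$. For a hereditary subalgebra $D \subset A$, we let $p_D \in A^{**}$ be its support projection, and we identify $\Prim (D)$ with the open set $\{ P \in \Prim (A) \colon D \not\subset P \}$. We write $\| a \|_P$ for the norm of $a$ in $A / P$. Compact sets need not be closed. By Section~3.3 of~\cite{Dx}, the function $P \mapsto \| a \|_P$ is lower semicontinuous, the set $\{ P \colon \| a \|_P \geq \ep \}$ is compact for $\ep > 0$, and every point of $\Prim (A)$ has a neighborhood base of compact sets. The algebra $A$ has \emph{topological dimension zero} if the compact open sets form a base for $\Prim (A)$. It has the \emph{ideal property} if each of its ideals is generated by projections.

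We use two standard facts about pure states. \emph{Glimm's lemma} says that if $\sm$ is an irreducible representation of $D$ of dimension at least~$n$, then there is a homomorphism $\gamma \colon C_0 ((0, 1], M_n) \to D$ with $\| \sm (\gamma (t \otimes e_{1,1})) \| = 1$ (see Proposition~4.10 of~\cite{KR2}). \emph{Excision} (Proposition~2.2 of~\cite{AAP}) says that if $\ph$ is a pure state of~$D$, then the convex set
\[
S_{\ph} = \{ a \in D_+ \colon \| a \| = \ph (a) = 1 \}
\]
contains a net along which $\| a x a - \ph (x) a^2 \| \to 0$ for all $x \in D$. In particular, $\ph$ is the only positive functional of norm at most $1$ which is equal to $1$ on~$S_{\ph}$.

\begin{dfn}[Definitions 5.1 and 5.2 of~\cite{PP2}]\label{D_RH}
A class $\CC$ of C*-algebras is \emph{upwards directed} if it contains every C*-algebra into which some member of $\CC$ embeds. An algebra $A$ is \emph{hereditarily in~$\CC$} if all its nonzero hereditary subalgebras belong to~$\CC$. It is \emph{residually hereditarily in~$\CC$} if all its quotients are hereditarily in~$\CC$.
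\end{dfn}

The last condition is equivalent to asking that every nonzero quotient of every hereditary subalgebra of $A$ belong to~$\CC$. Both conditions pass to hereditary subalgebras.

For $S \in \{ \C, K, \OT \}$, let $\CC_S$ be the class of all $D$ such that $S \otimes D$ contains a nonzero projection. Being hereditarily in $\CC_{\C}$ is Property (SP), being residually hereditarily in $\CC_{\C}$ is \emph{residual (SP)}, and being residually hereditarily in $\CC_K$ is the \emph{weak ideal property}. Other classes give residual hereditary (proper) infiniteness, and the combination of pure infiniteness and the ideal property. See the introduction to~\cite{PP3}.

\section{Topological dimension zero}\label{S_TDZ}

In this section we extend Theorems 1.9 and~1.10 of~\cite{PP3} to nonseparable algebras. Recall that $a \in A_+$ is \emph{properly infinite} if $a \oplus a \precsim a$ in the sense of Cuntz. The algebra $A$ is \emph{purely infinite} exactly when all its positive elements are properly infinite (Theorem~4.16 of~\cite{KR1}).

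\begin{lem}\label{L_Sep}
Let $A$ have topological dimension zero. Then every separable subalgebra of $A$ is contained in a separable subalgebra with topological dimension zero. If $A$ is purely infinite, this subalgebra can also be chosen to be purely infinite.
\end{lem}

\begin{proof}
An open subset of $\Prim (A)$ is compact if and only if it has the form $\Prim (\gen{c})$ with $c \in A_+$ and $\gen{c} = \gen{(c - \delta)_+}$ for some $\delta > 0$. Hence topological dimension zero is equivalent to the following condition: for all $a \in A_+$ and $\ep > 0$ there are $c \in A_+$ and $\delta > 0$ with
\begin{equation}\label{E_TDZ}
\gen{(a - \ep)_+} \subset \gen{c} = \gen{(c - \delta)_+} \subset \gen{a}.
\end{equation}

Membership of one element in the ideal generated by another is witnessed by countably many elements. So, starting from the given subalgebra, we can choose separable subalgebras $A_0 \subset A_1 \subset \cdots$ and increasing countable dense sets $F_n \subset (A_n)_+$ as follows. For $a' \in F_n$ and rational $r > 0$, condition~(\ref{E_TDZ}) is satisfied inside $A_{n + 1}$ with $((a' - r)_+, \, r)$ in place of $(a, \ep)$. If $A$ is purely infinite, we also require that $(a' - r)_+$ be properly infinite in $A_{n + 1}$.

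Let $A_{\infty} = \overline{\bigcup_n A_n}$, let $a \in (A_{\infty})_+$, and let $\ep > 0$. Choose a rational $r \in (0, \ep / 3)$ and $a' \in \bigcup_n F_n$ with $\| a - a' \| < r$. In $A_{\infty}$ we have $(a - \ep)_+ \precsim (a' - 2 r)_+$ and $(a' - r)_+ \precsim a$. Thus (\ref{E_TDZ}) holds in~$A_{\infty}$. In the purely infinite case we also get $(a - \ep)_+ \oplus (a - \ep)_+ \precsim a$.
\end{proof}

\begin{thm}\label{T_TDZ}
For any C*-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ has topological dimension zero.
\item $\OT \otimes A$ has real rank zero.
\item $D \otimes A$ has the ideal property for every Kirchberg algebra $D$.
\item $D \otimes A$ has the weak ideal property for some Kirchberg algebra $D$.
\item $A$ is residually hereditarily in $\CC_{\OT}$.
\end{enumerate}
If $A$ is purely infinite, these conditions are also equivalent to the ideal property for~$A$, and to the weak ideal property for~$A$.
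\end{thm}

\begin{proof}
Real rank zero and the ideal property pass to closures of directed unions. So (1) implies (2) and (3), by Lemma~\ref{L_Sep} and the separable case (Theorem~1.10 of~\cite{PP3}). Clearly (3) implies (4). Since real rank zero passes to quotients and hereditary subalgebras, (2) implies (5).

For a Kirchberg algebra $D$, the map $I \mapsto D \otimes I$ is an isomorphism of ideal lattices, and $(D \otimes J) / (D \otimes I) \cong D \otimes (J / I)$. So (5) implies (4), with $D = \OT$. The weak ideal property implies topological dimension zero for all C*-algebras (Theorem~1.8 of~\cite{PP3}), and topological dimension zero depends only on the ideal lattice. So (4) implies (1).

If $A$ is purely infinite and satisfies (1), then Lemma~\ref{L_Sep} and the separable case (Corollary~4.3 of~\cite{PR}) show that $A$ has the ideal property. This implies the weak ideal property, and hence~(1).
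\end{proof}

Each of the other conditions in Theorem~1.10 of~\cite{PP3} either lies between (3) and~(4), or is (5) with another description of the same class.

\section{Permanence properties for finite index inclusions}\label{S_Index}

We say that an inclusion $A \subset B$ has \emph{finite index} if there are a conditional expectation $E_0 \colon B \to A$ and $\lambda > 0$ such that $E_0 (b) \geq \lambda b$ for all $b \in B_+$. This is the Pimsner-Popa condition, which is weaker than the existence of a finite quasi-basis. The following notion lets us handle both directions of Theorem~\ref{T_Main} at once.

\begin{dfn}\label{D_Fin}
A C*-algebra $B$ is \emph{finite over} a C*-algebra $A$ if there are a homomorphism $\iota \colon A \to M (B)$ and a positive linear map $E \colon B \to A$ such that $E (\iota (a) b) = a E (b)$ for $a \in A$ and $b \in B$, and $\iota (E (b)) \geq b$ for $b \in B_+$.
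\end{dfn}

The second half of the next lemma is the basic construction; compare~\cite{KPW}.

\begin{lem}\label{L_Basic}
Let $A \subset B$ have finite index. Then $B$ is finite over $A$, and $A$ is isomorphic to a hereditary subalgebra of a C*-algebra which is finite over~$B$.
\end{lem}

\begin{proof}
For the first statement take $E = \lambda^{-1} E_0$.

For the second, let $X$ be $B$ regarded as a right Hilbert $A$-module, with $\langle x, y \rangle = E_0 (x^* y)$. Left multiplication defines $\iota \colon B \to M (K (X))$. Since $A$ is a closed submodule of $X$, the algebra $A \cong K (A_A)$ is a hereditary subalgebra of $K (X)$.

By Theorem~1 of~\cite{FK}, there is $C > 0$ such that $C E_0 - \operatorname{id}$ is completely positive. For a row $x = (x_1, \ldots, x_n)$ over $B$, put $g_x = (E_0 (x_i^* x_j))_{i, j}$, so that $x^* x \leq C g_x$. For two such rows, and the usual rank one operators $\theta_{x_i, y_i}$, we get
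\[
\Big\| \sum_i x_i y_i^* \Big\|
 = \| (x^* x)^{1/2} (y^* y)^{1/2} \|
 \leq C \| g_x^{1/2} g_y^{1/2} \|
 = C \Big\| \sum_i \theta_{x_i, y_i} \Big\|.
\]
So $\theta_{x, y} \mapsto x y^*$ extends to a bounded left $B$-module map $E \colon K (X) \to B$. For $x, z \in B$ we have $E_0 (z^* x) E_0 (x^* z) \leq E_0 (z^* x x^* z)$, that is, $\theta_{x, x} \leq \iota (x x^*)$. Finite sums of operators $\theta_{x, x}$ are dense in $K (X)_+$. Therefore $E$ is positive and $\iota (E (t)) \geq t$ for all $t \in K (X)_+$.
\end{proof}

For the rest of this section, $B$ is finite over $A$ and $N = \| E \|$. (Positive maps are bounded.) We usually suppress $\iota$. Thus an irreducible representation $\sm$ of $B$ gives a representation of $A$, also written $\sm$, which is nondegenerate because $E (b) \geq b$. For a subquotient $L = J / J_0$ of $B$, we let $\pi_L \colon A \to M (L)$ be the induced homomorphism. We regard irreducible representations of $L$ as irreducible representations of~$B$.

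\begin{lem}\label{L_Meet}
Let $L$ be a subquotient of $B$, and let $H \subset A$ be a hereditary subalgebra with $\pi_L (H) \neq 0$. Then there is $a \in H_+$ such that $\pi_L (a)$ is a nonzero element of~$L$.
\end{lem}

\begin{proof}
Write $L = J / J_0$ and $\pi = \pi_L$. Let $(f_{\mu})$ be an increasing approximate identity for $\overline{H J H}$, let $\overline{f}_{\mu}$ be the image of $f_{\mu}$ in~$L$, and put $h_{\mu} = E (f_{\mu}) \in H_+$. Then
\[
\pi (h_{\mu}) \geq \overline{f}_{\mu}
\qquad \text{and} \qquad
\pi (h_{\nu} - h_{\mu}) \geq \overline{f}_{\nu} - \overline{f}_{\mu} \quad \text{for $\nu \geq \mu$.}
\]
Since $\pi (H) L \neq 0$, the number $m = \sup_{\mu} \| \pi (h_{\mu}) \|$ lies in $[1, N]$. Fix $\mu$ with $\| \pi (h_{\mu}) \| > m - \frac{1}{2}$, and set $a = (h_{\mu} - m + \frac{1}{2})_+ \in H$. Then $\pi (a) \neq 0$ and $a h_{\mu} a \geq (m - \frac{1}{2}) a^2$. For $\nu \geq \mu$ it follows that
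\[
\pi (a) (\overline{f}_{\nu} - \overline{f}_{\mu}) \pi (a)
 \leq \pi (a) \pi (h_{\nu} - h_{\mu}) \pi (a)
 \leq \tfrac{1}{2} \pi (a)^2.
\]
As $\nu$ increases, $\overline{f}_{\nu} \pi (a) y \to \pi (a) y$ for every $y \in L$. In the limit we get $\frac{1}{2} \pi (a)^2 \leq \pi (a) \overline{f}_{\mu} \pi (a)$. The right hand side is in $L$, so $\pi (a) \in L$.
\end{proof}

\begin{lem}\label{L_Count}
\begin{enumerate}
\item
Let $\sm$ be a finite direct sum of pairwise inequivalent irreducible representations of~$B$. Let $\xi_1, \ldots, \xi_k$ be orthonormal vectors, each lying in one summand, which all induce the same state on~$A$. Then $k \leq N$.
\item
An irreducible representation of $B$ restricts on $A$ to a direct sum of at most $N$ irreducible representations.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $\ph$ be the common state. Kadison's transitivity theorem gives a selfadjoint $b \in B$ with $\sm (b) \xi_j = j \xi_j$ for all~$j$. Functional calculus gives orthogonal positive contractions $b_j \in B$ with $\sm (b_j) \xi_j = \xi_j$. Then $\ph (E (b_j)) \geq \langle \sm (b_j) \xi_j, \xi_j \rangle = 1$. So $k \leq \ph (E (\sum_j b_j)) \leq N$.

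For (2), suppose that $\sm (A)'$ contains $k$ nonzero orthogonal projections, and choose unit vectors $\eta_1, \ldots, \eta_k$ in their ranges. The vectors $k^{-1/2} \sum_j e^{2 \pi i j l / k} \eta_j$, for $l = 1, \ldots, k$, are orthonormal and induce the same state on~$A$. So $k \leq N$ by~(1), and (2) follows.
\end{proof}

\begin{lem}\label{L_Loc}
Let $A_0$ be a subalgebra of a C*-algebra $L$, and let $\ph$ be a pure state of~$A_0$. Let $W \subset L^*$ be a weak* open set containing all states of $L$ which extend~$\ph$. Then there is $c \in (A_0)_+$ with $\ph (c) > 0$ such that $W$ contains every state of $L$ supported on $\overline{c L c}$.
\end{lem}

\begin{proof}
Let $Q$ be the compact set of positive functionals of norm at most $1$ which are not in~$W$. By excision, for each $\psi \in Q$ there is $a \in S_{\ph}$ with $\psi (a) < 1$. Use compactness and average finitely many of these elements. This gives $a \in S_{\ph}$ and $\delta \in (0, 1)$ with $\psi (a) < 1 - \delta$ for all $\psi \in Q$. Take $c = (a - 1 + \delta)_+$.
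\end{proof}

\begin{prp}\label{P_Embed}
Let $J_0 \subset B$ be an ideal, and let $D \subset B / J_0$ be a nonzero hereditary subalgebra. Then there are an ideal $L \subset B / J_0$ and a hereditary subalgebra $H \subset A$ such that $\pi_L (H)$ is nonzero and embeds in~$D$. If $J_0 = 0$, then $H$ can be chosen so that $\pi_L |_H$ is injective.
\end{prp}

\begin{proof}
Fix an integer $n \geq N$.

\emph{Case 1: $D$ has an irreducible representation of dimension at least~$n$.} By Glimm's lemma there is a nonzero $d \in D_+$ which is a sum of $n$ orthogonal equivalent positive elements. Put $L = \gen{d}$. Then $\sm (d)$ has rank at least $n$ for every irreducible representation $\sm$ of~$L$. By Lemma~\ref{L_Meet}, the ideal $A_0 = \pi_L (A) \cap L$ of $\pi_L (A)$ is nonzero. Choose a pure state $\ph$ of~$A_0$.

For an irreducible representation $\sm$ of $L$, let $V_{\sm}$ be the space of vectors fixed by $\sm (S_{\ph})$. Its unit vectors are exactly those which induce $\ph$ on~$A_0$. Since $\ph$ has a unique state extension to $\pi_L (A)$, all these vectors, for all $\sm$, induce the same state on~$A$. Lemma~\ref{L_Count}(1) gives $\sum_{\sm} \dim V_{\sm} \leq n$, where the sum is over unitary equivalence classes. By Kadison's theorem there is $x \in L$ such that $\sm (d^{1/2} x)$ is injective on $V_{\sm}$ for every~$\sm$.

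Put $y = x^* d x$. Every pure state of $L$ which extends $\ph$ is strictly positive at~$y$. The state extensions of $\ph$ form a compact convex set whose extreme points are pure. So there is $\eta > 0$ such that all of them take a value greater than $\eta$ at~$y$. Lemma~\ref{L_Loc} now gives a nonzero $c \in (A_0)_+$ with $\eta c^2 \leq c y c \leq \| y \| c^2$. With $z = d^{1/2} x c$, we get
\[
\overline{c L c} = \her (z^* z) \cong \her (z z^*) \subset D.
\]
Take $H = \her (a)$ for a positive lift $a \in A$ of~$c$.

\emph{Case 2: all irreducible representations of $D$ have dimension less than~$n$.} Then $D$ is type~I, so it has a nonzero commutative hereditary subalgebra. We may therefore assume that $D$ is commutative. Let $L_0$ be the ideal it generates, so that $D \cong C_0 (\Prim (L_0))$. For $y \in (L_0)_+$ and $\ep > 0$, the rank of $(y - \ep)_+$ in irreducible representations is bounded, because this element is Cuntz subequivalent to a finite direct sum of elements of~$D$.

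Consider all ideals $L \subset L_0$ and elements $c \in A_+$ with $0 \neq \pi_L (c) \in L$. Choose them to minimize the supremum $k$ of the ranks of $\sm (c)$ over the irreducible representations $\sm$ of~$L$. By Lemma~\ref{L_Meet} and the previous paragraph, such a choice exists and $k$ is finite. Put $H = \her (c)$.

We claim that $\dim \sm (H) \leq 1$ for every irreducible representation $\sm$ of~$L$. Otherwise there are orthogonal $h_1, h_2 \in H_+$ with $\sm (h_1) \neq 0$ and $\sm (h_2) \neq 0$. The ideal $L' = \gen{\pi_L (h_1)} \cap \gen{\pi_L (h_2)}$ is then nonzero. In each of its irreducible representations both $h_1$ and $h_2$ are nonzero, so $h_1$ has rank at most $k - 1$. Applying Lemma~\ref{L_Meet} to $L'$ and $\her (h_1)$ contradicts the minimality of~$k$. This proves the claim.

Thus each $\sm |_H$ is zero or is given by a character, whose value at $h \in H_+$ is $\| \pi_L (h) \|_{\ker \sm}$. Since $\Prim (L)$ is Hausdorff, this value is a continuous function of $\ker \sm$ which vanishes at infinity. We obtain an embedding of $\pi_L (H)$ in $C_0 (\Prim (L)) \subset C_0 (\Prim (L_0)) \cong D$.

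Finally, suppose that $J_0 = 0$. In either case, let $I$ be the closed linear span of $E (L)$, which is an ideal of~$A$. If $\pi_L (a) = 0$, then $a E (L) = E (a L) = 0$. So $\pi_L$ is injective on~$I$. Also $\pi_L (I)$ acts nondegenerately on $L$, since $E (b) \geq b$. Hence $\pi_L (H \cap I) \neq 0$, and we replace $H$ by $H \cap I$.
\end{proof}

\begin{thm}\label{T_Her}
Let $B$ be finite over $A$, and let $\CC$ be an upwards directed class. If $A$ is hereditarily in $\CC$, so is~$B$. If $A$ is residually hereditarily in $\CC$, so is~$B$.
\end{thm}

\begin{proof}
In Proposition~\ref{P_Embed}, the algebra $\pi_L (H)$ is a nonzero quotient of a hereditary subalgebra of~$A$. When $J_0 = 0$ it is isomorphic to such a subalgebra. So $\pi_L (H) \in \CC$ under the relevant hypothesis, whence $D \in \CC$.
\end{proof}

\section{Pure infiniteness for finite index inclusions}\label{S_PI}

We recall two notions from~\cite{KR2}. An algebra $A$ is \emph{weakly purely infinite} if there is $n$ such that $a \otimes 1_n$ is properly infinite for all $a \in A_+$. This condition passes to quotients and hereditary subalgebras, and it excludes nonzero finite dimensional representations. The algebra $A$ is \emph{strongly purely infinite} if for every positive matrix $\left( \begin{smallmatrix} a_1 & y \\ y^* & a_2 \end{smallmatrix} \right) \in M_2 (A)$ and every $\ep > 0$ there are $s_1, s_2 \in A$ with
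\begin{equation}\label{E_SPI}
\| s_1^* a_1 s_1 - a_1 \| \leq \ep, \qquad
\| s_2^* a_2 s_2 - a_2 \| \leq \ep, \qquad
\| s_1^* y s_2 \| \leq \ep.
\end{equation}
Strongly purely infinite algebras are purely infinite (Proposition~5.4 of~\cite{KR2}).

We begin with weak pure infiniteness. The use of ultrapowers follows Izumi's treatment of the simple case~\cite{Iz}.

\begin{prp}\label{P_WPI}
If $B$ is finite over $A$ and $A$ is weakly purely infinite, then $B$ is weakly purely infinite.
\end{prp}

\begin{proof}
Let $\omega$ be a free ultrafilter on the positive integers. By Theorem~4.8 of~\cite{KR2}, an algebra is weakly purely infinite if and only if its ultrapower is, and if and only if its ultrapower is traceless. Traceless means that every lower semicontinuous $2$-quasitrace takes only the values $0$ and~$\infty$.

Let $\CC$ be the class of algebras containing a nonzero properly infinite positive element. By Glimm's lemma, the weakly purely infinite algebra $A_{\omega}$ is residually hereditarily in~$\CC$. Applying $\iota$ and $E$ termwise shows that $B_{\omega}$ is finite over~$A_{\omega}$. So $B_{\omega}$ is residually hereditarily in $\CC$ by Theorem~\ref{T_Her}.

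Suppose that $B_{\omega}$ is not traceless. Then it has a lower semicontinuous dimension function $d$ and a positive element $b$ with $0 < d (b) < \infty$. The set $J = \{ y \colon d (y^* y) = 0 \}$ is an ideal, and $d$ descends to $B_{\omega} / J$. There $d$ is finite and nonzero on every nonzero positive element of $\her (b + J)$. So $\her (b + J) \notin \CC$, a contradiction.
\end{proof}

For strong pure infiniteness it is convenient to restate~(\ref{E_SPI}) in terms of hereditary subalgebras. Similar formulations appear in \cite{KS1} and~\cite{OA}.

\begin{dfn}\label{D_Pair}
A \emph{pair} $(D, Y)$ in $A$ consists of a hereditary subalgebra $D \subset A$ and a compact set $Y \subset \Prim (D)$. A \emph{shrinking} of it is a pair $(D', Y)$ with $D' \subset D$. We say that $A$ \emph{separates pairs} if for all pairs $(D_1, Y_1)$ and $(D_2, Y_2)$, every $x$ in the unitization of $A$, and every $\ep > 0$, there are shrinkings $(D_1', Y_1)$ and $(D_2', Y_2)$ with $\| p_{D_1'} x p_{D_2'} \| \leq \ep$.
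\end{dfn}

By shrinking repeatedly, one can then separate finitely many pairs with respect to finitely many elements~$x$. We use three elementary facts about a pair $(D, Y)$.
\begin{enumerate}
\item[(a)]
If $c \in D_+$ and $\| c \|_P > \frac{1}{2}$ for all $P \in Y$, then $D' = \her ((c - \frac{1}{2})_+)$ defines a shrinking with $p_{D'} \leq 2 c$.
\item[(b)]
There are a positive contraction $u \in D$ and a shrinking $(D', Y)$ with $u p_{D'} = p_{D'}$. In particular, $\| u \|_P = 1$ for $P \in Y$. Indeed, compactness gives $d \in D_+$ with $\| d \|_P > 1$ on $Y$, and we take $u = \min (d, 1)$ and $D' = \her ((d - 1)_+)$.
\item[(c)]
Given an open cover of $Y$, there are finitely many compact sets which cover $Y$ and each lie in a member of the cover.
\end{enumerate}

\begin{lem}\label{L_Char}
A C*-algebra $A$ is strongly purely infinite if and only if it is weakly purely infinite and separates pairs. In this case the elements in~(\ref{E_SPI}) can be chosen with $\| s_i \|^2 \leq 4 \| a_i \| / \ep$.
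\end{lem}

\begin{proof}
Let $A$ be strongly purely infinite. Let two pairs $(D_i, Y_i)$ be given, let $\| x \| \leq 1$, and let $0 < \ep < \frac{1}{2}$. Choose $u_i \in D_i$ as in~(b). Apply~(\ref{E_SPI}) with $a_i = u_i^2$ and $y = u_1 x u_2$, and put $c_i = u_i s_i s_i^* u_i \in D_i$. Then $\| c_i \|_P \geq 1 - \ep$ on $Y_i$, and $\| c_1^{1/2} x c_2^{1/2} \| \leq \ep$. By~(a), there are shrinkings with $\| p_{D_1'} x p_{D_2'} \| \leq 2 \ep$.

Conversely, assume that $A$ separates pairs and that $a \otimes 1_n$ is properly infinite for all $a \in A_+$. We first show that $A$ is purely infinite. Let $b \in A_+$ and $\ep > 0$. Put $D = \her (b)$ and $Y = \{ P \colon \| b \|_P \geq \ep \}$. For each $P \in Y$, Glimm's lemma gives $\gamma \colon C_0 ((0, 1], M_n) \to D$ such that $\gamma ((t - \frac{1}{2})_+ \otimes e_{1,1}) \notin P$. Consider the hereditary subalgebra generated by this element, and the elements $\gamma (\min (2 t, 1) \otimes e_{k,1})$. Using~(c), we get pairs $(D_j, Y_j)$ for $j = 1, \ldots, m$, with $Y \subset \bigcup_j Y_j$, and elements $v_{j,1}, \ldots, v_{j,n} \in D$, such that $v_{j,k}^* v_{j,l} p_{D_j} = \delta_{k,l} p_{D_j}$. After shrinking, we have
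\[
\| p_{D_i} v_{i,k}^* v_{j,l} p_{D_j} \| < \frac{1}{2 m n} \qquad \text{for $i \neq j$ and all $k, l$.}
\]
Choose $u_j \in D_j$ as in~(b), and let $w$ be the row with entries $v_{j,k} u_j^{1/2}$. Then $w w^* \in D$ and $\| w^* w - \bigoplus_j u_j \otimes 1_n \| < \frac{1}{2}$. So $c = \bigoplus_j (u_j - \frac{1}{2})_+ \otimes 1_n$ satisfies $c \precsim b$. The element $c$ is properly infinite, and $(b - \ep)_+$ lies in the ideal it generates. By Proposition~3.5(ii) of~\cite{KR1}, $(b - \ep)_+ \oplus (b - \ep)_+ \precsim c \precsim b$. Hence $A$ is purely infinite.

Now let $a_1$, $a_2$, $y$, and $\ep$ be as in~(\ref{E_SPI}). Choose a continuous function $f$ on $[0, \infty)$ with $f (0) = 0$, $0 \leq f \leq 2 \ep^{-1/2}$, and $f (t) = t^{-1/2}$ for $t \geq \ep / 4$. Set
\[
D_i = \her ((a_i - \ep / 4)_+), \qquad
Y_i = \{ P \colon \| a_i \|_P \geq \ep / 2 \}, \qquad
x = f (a_1) y f (a_2).
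\]
Choose shrinkings with $\| a_1 \|^{1/2} \| a_2 \|^{1/2} \| p_{D_1'} x p_{D_2'} \| \leq \ep$. By (b) and pure infiniteness, $(a_i - \ep / 2)_+$ is Cuntz subequivalent to an element of~$D_i'$. So there is $t_i \in A$ with $t_i^* t_i = (a_i - \ep)_+$ and $t_i t_i^* \in D_i'$ (see Proposition~2.4 of~\cite{Ro}). Put $s_i = f (a_i) t_i$. Then $s_i^* a_i s_i = (a_i - \ep)_+$ and $s_1^* y s_2 = t_1^* p_{D_1'} x p_{D_2'} t_2$. This gives (\ref{E_SPI}) and the norm bound.
\end{proof}

The next lemma is modeled on the completely positive maps with commutative range in Section~7 of~\cite{KR2}.

\begin{lem}\label{L_Thin}
Let $A$ be separable and separate pairs, and let $(D, Y)$ be a pair in~$A$. Then there is a decreasing sequence $(e_n)$ in $D_+$ such that $\| e_n \|_P \geq 1$ for all $n$ and all $P \in Y$, and such that the strong limit of $(\sm (e_n))$ has rank at most one for every irreducible representation $\sm$ of~$A$.
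\end{lem}

\begin{proof}
Let $x_1, x_2, \ldots$ be dense in the unit ball of~$A$. We inductively construct finite families of pairs $(D_{\alpha}, Y_{\alpha})_{\alpha \in F_n}$ whose compact sets cover~$Y$. The family indexed by $F_0$ consists of $(D, Y)$ alone.

Let $\beta \in F_{n - 1}$ and $P \in Y_{\beta}$. Choose a pure state $\ph$ of $D_{\beta}$ which vanishes on $D_{\beta} \cap P$. It has a unique state extension to~$A$. So Lemma~\ref{L_Loc} gives a hereditary subalgebra of $D_{\beta}$, not contained in $P$, whose support projection $p$ satisfies $\| p x_j p - \ph (x_j) p \| \leq 2^{-n}$ for $j \leq n$. Apply (c) to each $Y_{\beta}$. We get pairs $(D_{\alpha}, Y_{\alpha})_{\alpha \in F_n}$, each with a parent $\beta \in F_{n - 1}$ such that $D_{\alpha} \subset D_{\beta}$, and scalars $\lambda_{\alpha, j}$, such that
\[
\| p_{D_{\alpha}} x_j p_{D_{\alpha}} - \lambda_{\alpha, j} p_{D_{\alpha}} \| \leq 2^{-n} \qquad \text{for $j \leq n$.}
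\]
Shrink these pairs so that
\[
\| p_{D_{\alpha}} x p_{D_{\alpha'}} \| \leq 2^{-n} / \operatorname{card} (F_n)
\qquad \text{for $\alpha \neq \alpha'$ and $x \in \{ 1, x_1, \ldots, x_n \}$.}
\]
Finally, choose $u_{\alpha} \in D_{\alpha}$ as in~(b), and replace $D_{\alpha}$ by the shrinking on which $u_{\alpha}$ acts as the identity. This completes the inductive step.

Let $w_n$ be the row $(u_{\alpha}^{1/2})_{\alpha \in F_n}$, and put $c_n = w_n w_n^* = \sum_{\alpha \in F_n} u_{\alpha}$. Then $\| c_n \|_P \geq 1$ on~$Y$. For $j \leq n$ we have
\begin{equation}\label{E_Diag}
\| w_n^* w_n - \diag (u_{\alpha}) \| \leq 2^{-n}
\quad \text{and} \quad
\| w_n^* x_j w_n - \diag (\lambda_{\alpha, j} u_{\alpha}) \| \leq 2^{1 - n}.
\end{equation}
In particular, $\| c_n \| \leq 1 + 2^{-n}$. For $n \geq 2$, the sum of those $u_{\alpha}$ with a given parent $\beta$ lies in $D_{\beta}$, so it is at most $(1 + 2^{-n}) u_{\beta}$. Thus $c_n \leq (1 + 2^{-n}) c_{n - 1}$, and the elements $e_n = \prod_{k > n} (1 + 2^{-k}) \cdot c_n$ decrease.

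The diagonal matrices in~(\ref{E_Diag}) commute with each other. Therefore
\[
\lim_{n \to \infty} \| c_n x_i c_n x_j c_n - c_n x_j c_n x_i c_n \| = 0
\]
for all $i$ and~$j$. Let $\sm$ be irreducible, and let $t$ be the common strong limit of $(\sm (e_n))$ and $(\sm (c_n))$. Then $t R t T t = t T t R t$ for all $R, T \in \sm (A)$. By weak continuity in each variable, this holds for all bounded operators $R$ and~$T$. So the operators $t^{1/2} R t^{1/2}$ commute with each other, which forces $t$ to have rank at most one.
\end{proof}

\begin{lem}\label{L_Dini}
Let $(D, Y)$ be a pair in $B$, let $(y_n)$ be a decreasing sequence in $B_+$, and let $\ep > 0$. Suppose that for every irreducible representation $\sm$ with kernel in $Y$ there is a unit vector $\xi$ in the range of $\sm (p_D)$ with $\lim_n \langle \sm (y_n) \xi, \xi \rangle < \ep$. Then there are $n$ and a shrinking $(D', Y)$ with $\| p_{D'} y_n p_{D'} \| \leq \ep$.
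\end{lem}

\begin{proof}
For $d \in D_+$ let $U (d, n)$ be the open set $\{ P \colon (d (\ep - y_n) d)_+ \notin P \}$. The kernel of an irreducible representation $\sm$ belongs to $U (d, n)$ exactly when the closure of the range of $\sm (d)$ contains a unit vector $\xi$ with $\langle \sm (y_n) \xi, \xi \rangle < \ep$. So these sets cover $Y$, and $U (d, n) \cup U (d', n') \subset U (d + d', \max (n, n'))$. By compactness, $Y \subset U (d, n)$ for some $d$ and~$n$.

Put $k = (d (\ep - y_n) d)_+$ and $z = d k^{1/2}$. Then $z^* (\ep - y_n) z = k^2$. This element is positive, and it is not in any $P \in Y$. So $D' = \her (z z^*)$ has the required properties.
\end{proof}

\begin{prp}\label{P_Sep}
Let $B$ be finite over a separable strongly purely infinite C*-algebra~$A$. Then $B$ separates pairs.
\end{prp}

\begin{proof}
Fix a hereditary subalgebra $D \subset B$. Call a set $Y \subset \Prim (D)$ \emph{good} if for every pair $(D_2, Y_2)$ in $B$, every $x$ in the unitization of $B$, and every $\ep > 0$, there are $c \in D_+$ and a shrinking $(D_2', Y_2)$ such that
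\[
\| c \|_P > 1 \ \text{ for all $P \in Y$}
\qquad \text{and} \qquad
\| p_{D_2'} x^* c x p_{D_2'} \| \leq \ep.
\]
By~(a), it suffices to prove that every compact subset of $\Prim (D)$ is good.

Subsets of good sets are good. We also have the following principle.
\begin{enumerate}
\item[($*$)]
Suppose that $Y' \subset Y$ is good, and that $Y \setminus W$ is good for every open set $W \supset Y'$. Then $Y$ is good.
\end{enumerate}
To see this, choose $c'$ and $D_2'$ for $Y'$, with tolerance $\ep / 2$. Put $W = \{ P \colon \| c' \|_P > 1 \}$. Choose $c''$ and $D_2''$ for $Y \setminus W$, the pair $(D_2', Y_2)$, and tolerance $\ep / 2$. Then $c' + c''$ and $D_2''$ work for~$Y$.

In particular, finite unions of good sets are good. Let $U$ be the union of all good open sets. Then every compact subset of $U$ is good. Assume that $U \neq \Prim (D)$; we derive a contradiction.

Let $J_0 \subset J$ be the ideals of $B$ corresponding to $U \subset \Prim (D)$, and put $L = J / J_0$. By Lemma~\ref{L_Meet} there is $a \in A_+$ with $\pi_L (a) \in L$ and $\| \pi_L (a) \| > 2$. The set
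\[
V = \{ P \in \Prim (D) \setminus U \colon \| \pi_L (a) \|_P > 2 \}
\]
is nonempty, and $U \cup V$ is open. We claim that $V$ is good.

By Lemma~\ref{L_Char}, we may apply Lemma~\ref{L_Thin} to the pair
\[
\big( \her ((a - 1)_+), \ \{ Q \in \Prim (A) \colon \| a \|_Q \geq 2 \} \big)
\]
in~$A$. Let $(e_n)$ be the resulting sequence, and put $g = \min (a, 1)$. Then $g e_n = e_n$ and $\pi_L (g) \in L$. Since $D$ generates $J$, there are $z_1, \ldots, z_m \in J$ with $z_i^* z_i \in D$ such that the image of $\sum_i z_i z_i^*$ in $L$ is within $\frac{1}{2}$ of $\pi_L (g)$. Define a decreasing sequence in $D_+$ by
\[
c_n = 4 m \sum_{i = 1}^m z_i^* e_n z_i.
\]

Let $\sm$ be an irreducible representation of $B$ with kernel $P \in V$. By Lemma~\ref{L_Count}(2), some irreducible summand of $\sm |_A$ sends $a$ to an operator of norm greater than~$2$. Hence $\| \sm (e_n) \| \geq 1$. Moreover,
\[
\sum_i \sm (e_n^{1/2} z_i z_i^* e_n^{1/2})
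 \geq \sm (e_n^{1/2}) \big( \sm (g) - \tfrac{1}{2} \big) \sm (e_n^{1/2})
 = \tfrac{1}{2} \sm (e_n).
\]
So $\| \sm (z_i^* e_n z_i) \| \geq 1 / (2 m)$ for some~$i$. Thus $\| c_n \|_P \geq 2$ for all $n$ and all $P \in V$.

Now let $(D_2, Y_2)$, $x$, and $\ep$ be given, and let $\tau$ be an irreducible representation of $B$ with kernel in~$Y_2$. By Lemma~\ref{L_Count}(2) and the choice of $(e_n)$, the strong limit of $(\tau (e_n))$ has finite rank. Hence so does the strong limit of $(\tau (x^* c_n x))$. On the other hand, $\tau (p_{D_2})$ has infinite rank, because $B$ is weakly purely infinite by Proposition~\ref{P_WPI}. So the range of $\tau (p_{D_2})$ contains a unit vector $\xi$ with $\langle \tau (x^* c_n x) \xi, \xi \rangle \to 0$. Lemma~\ref{L_Dini} provides $n$ and a shrinking with $\| p_{D_2'} x^* c_n x p_{D_2'} \| \leq \ep$. This proves the claim.

Let $Y \subset U \cup V$ be compact. Then $Y \cap V$ is good. For every open $W \supset Y \cap V$, the set $Y \setminus W$ is a compact subset of $U$, so it is good. By~($*$), $Y$ is good. Each point of $V$ has a compact neighborhood in $U \cup V$, and so has a good open neighborhood. Hence $V \subset U$, a contradiction.
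\end{proof}

\begin{thm}\label{T_SPI}
If $B$ is finite over $A$ and $A$ is strongly purely infinite, then $B$ is strongly purely infinite.
\end{thm}

\begin{proof}
For separable $A$, combine Proposition~\ref{P_WPI}, Proposition~\ref{P_Sep}, and Lemma~\ref{L_Char}.

In general, fix a positive matrix in $M_2 (B)$. Choose increasing sequences of separable subalgebras $A_n \subset A$ and $B_n \subset B$ such that $B_0$ contains the entries of the matrix, $E (B_n) \subset A_{n + 1}$, and $\iota (A_n) B_n \subset B_{n + 1}$. Require also that $A_{n + 1}$ contain solutions of~(\ref{E_SPI}), obeying the bound in Lemma~\ref{L_Char}, for all rational $\ep > 0$ and a countable dense set of positive matrices in $M_2 (A_n)$. Because of this bound, $\overline{\bigcup_n A_n}$ is strongly purely infinite. The algebra $\overline{\bigcup_n B_n}$ is finite over it, and so is strongly purely infinite by the separable case. Thus (\ref{E_SPI}) can be solved for the given matrix.
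\end{proof}

\section{Permanence properties for crossed products}\label{S_CP}

We now state the main theorem and specialize it to finite groups. We then show that it cannot be extended to compact groups or to the ideal property.

\begin{thm}\label{T_Main}
Let $A \subset B$ be an inclusion of C*-algebras of finite index, and let $\CC$ be an upwards directed class. Then $A$ has any one of the following properties if and only if $B$ has it:
\begin{enumerate}
\item Being hereditarily in $\CC$.
\item Being residually hereditarily in $\CC$.
\item Topological dimension zero.
\item Weak pure infiniteness.
\item Strong pure infiniteness.
\item\label{M_PI} Pure infiniteness.
\end{enumerate}
\end{thm}

\begin{proof}
Properties (1), (2), (4), and (5) pass from an algebra to any algebra which is finite over it, by Theorem~\ref{T_Her}, Proposition~\ref{P_WPI}, and Theorem~\ref{T_SPI}. They also pass to hereditary subalgebras; for (5), use Lemma~\ref{L_Char}. So Lemma~\ref{L_Basic} gives both implications. Property (3) is a case of (2), by Theorem~\ref{T_TDZ}. Finally, Theorem~1.1 of~\cite{OA} states that a C*-algebra all of whose positive elements are properly infinite is strongly purely infinite. So (6) is equivalent to~(5).
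\end{proof}

\begin{cor}\label{C_Group}
Let $\alpha$ be any action of a finite group $G$ on a C*-algebra~$A$. If one of $A^{\alpha}$, $A$, and $C^* (G, A, \alpha)$ has one of the properties in Theorem~\ref{T_Main}, then all three have it. This applies in particular to Property (SP), residual (SP), the weak ideal property, residual hereditary (proper) infiniteness, and the combination of pure infiniteness and the ideal property.
\end{cor}

\begin{proof}
Averaging over $G$ shows that $A^{\alpha} \subset A$ has finite index. For $x = \sum_g u_g a_g$ in the crossed product, we have $x^* x \leq \operatorname{card} (G) \sum_g a_g^* a_g$. The last sum is the standard conditional expectation of $x^* x$, so $A \subset C^* (G, A, \alpha)$ has finite index.
\end{proof}

Compact groups cannot be allowed here. The gauge action of the circle on $\OT$ has a UHF algebra as its fixed point algebra. An irrational rotation algebra has real rank zero, but it has a circle action with fixed point algebra $C (S^1)$.

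It was left open in~\cite{PP1} whether crossed products by finite groups preserve the ideal property. The same question was raised for the projection property, which asks that every ideal have an increasing approximate identity of projections. Both answers are negative. The use of a dual action below is taken from Example~2.7 of~\cite{PP1}, which concerns fixed point algebras. The obstruction there has order two and disappears on passing to $2 \times 2$ matrices, so we use one of infinite order.

\begin{exa}\label{X_IP}
There are a unital AF algebra $A$ and an action of $\Z_2$ on $A$ whose crossed product does not have the ideal property.

Let $A_{\theta}$ be an irrational rotation algebra with standard generators $u$ and~$v$. Let $\beta$ be the flip, given by $\beta (u) = u^*$ and $\beta (v) = v^*$. Identify $C_0 ((0, 1))$ with an ideal of $C^* (u)$ by writing $u = e^{2 \pi i t}$. Let $I$ be the hereditary subalgebra of $A_{\theta}$ generated by $C_0 ((0, 1))$. It is $\beta$-invariant. The inclusion of $C_0 ((0, 1))$ in $I$ is nondegenerate, so it extends to an embedding $C ([0, 1]) \subset M (I)$, on which $\beta$ acts by $t \mapsto 1 - t$. Set
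\[
B = I + C ([0, 1]) \subset M (I)
\qquad \text{and} \qquad
A = C^* (\Z_2, B, \beta).
\]

An approximate identity for $C_0 ((0, 1))$ is one for $I$, so $C ([0, 1]) \cap I = C_0 ((0, 1))$. Hence $B / I \cong \C \oplus \C$, with $\beta$ exchanging the summands. Thus $A$ is an extension of $M_2$ by $C^* (\Z_2, I, \beta)$. The latter is a hereditary subalgebra of $C^* (\Z_2, A_{\theta}, \beta)$, which is AF by~\cite{BrK}. Extensions of AF algebras are AF \cite{Br}, so $A$ is AF.

The crossed product of $A$ by the dual action is $M_2 (B)$. Consider the ideal $J = I + C_0 ((0, 1])$ of $B$, for which $J / I \cong \C$. The exponential map $K_0 (\C) \to K_1 (I)$ sends the generator to $\pm [u]$. This class has infinite order, even in $K_1 (A_{\theta})$. So no nonzero projection in $M_2 (J / I)$ lifts to a projection in $M_2 (J)$. All projections of $M_2 (J)$ therefore lie in $M_2 (I)$, and they do not generate $M_2 (J)$.
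\end{exa}

Section~\ref{S_PI} uses pure infiniteness to separate pairs. We have not been able to do this using only the Global Glimm Property (see~\cite{NTV}).

\begin{qst}
Does Theorem~\ref{T_Main} hold for the Global Glimm Property?
\end{qst}

\section{Permanence properties for tensor products}\label{S_TP}

Theorem~3.10 of~\cite{PP3} gives the weak ideal property for $A \tm B$ when both factors are separable, one is exact, one has the ideal property, and the other has the weak ideal property. We show that the weak ideal property for both factors suffices, without separability. Exactness cannot be dropped, by Example~3.3 of~\cite{PP3}. The first half of the proof is a form of Kirchberg's slice lemma; see \cite{BK} and~\cite{KS1}.

\begin{thm}\label{T_TP}
Let $A$ and $B$ be C*-algebras, one of which is exact. Let $S \in \{ \C, K, \OT \}$, and let $\CC$ be an upwards directed class. Suppose that $A$ is residually hereditarily in $\CC_S$ and that $B$ is residually hereditarily in~$\CC$. Then $S \otimes D \in \CC$ for every nonzero hereditary subalgebra $D$ of a quotient of $A \tm B$.
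\end{thm}

\begin{proof}
Let $\rho$ be the quotient map. Since one factor is exact, products of pure states separate the ideals of $A \tm B$ (Propositions 2.16 and~2.17 of~\cite{BK}). So there are pure states $\ph$ of $A$ and $\psi$ of $B$ such that $\ph \otimes \psi$ vanishes on $\ker \rho$ but not on the ideal generated by $\rho^{-1} (D)$. Choose $d \in \rho^{-1} (D)_+$ and $x \in A \tm B$ with $(\ph \otimes \psi) (x^* d x) = 1$. By excision in each factor, there are $a \in S_{\ph}$ and $b \in S_{\psi}$ with
\[
\| (a \otimes b) x^* d x (a \otimes b) - a^2 \otimes b^2 \| < \tfrac{1}{4}.
\]
Put $a_0 = (a - \frac{9}{10})_+$, $b_0 = (b - \frac{9}{10})_+$, $c = a_0 \otimes b_0$, and $z = d^{1/2} x (a \otimes b) c$. Then $\frac{1}{4} c^2 \leq z^* z \leq 2 c^2$ and $\rho (z z^*) \in D$. Also $\rho (c) \neq 0$, since $(\ph \otimes \psi) (c) > 0$. With $A_0 = \her (a_0)$ and $B_0 = \her (b_0)$, the algebra $Q = \rho (A_0 \tm B_0)$ is therefore nonzero and embeds in~$D$.

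There are commuting nondegenerate homomorphisms $\rho_A \colon A_0 \to M (Q)$ and $\rho_B \colon B_0 \to M (Q)$ whose product is~$\rho$. The algebra $\rho_A (A_0)$ is a nonzero quotient of a hereditary subalgebra of~$A$. So there is a nonzero projection $p \in S \otimes \rho_A (A_0) \subset M (S \otimes Q)$. The formula $y \mapsto p (1 \otimes \rho_B (y))$ defines a homomorphism from $B_0$ to $S \otimes Q$. It is nonzero because $\rho_B$ is nondegenerate. Its image is a nonzero quotient of $B_0$, so belongs to~$\CC$. Hence $S \otimes D \in \CC$.
\end{proof}

\begin{cor}\label{C_TP}
Let $A$ and $B$ be C*-algebras, one of which is exact. If both have residual (SP), or both have the weak ideal property, or both have topological dimension zero, then $A \tm B$ has the same property.
\end{cor}

\begin{proof}
Take $\CC = \CC_S$ in Theorem~\ref{T_TP} and use $S \otimes S \cong S$. For topological dimension zero, also use Theorem~\ref{T_TDZ}.
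\end{proof}

\section{Bundles over totally disconnected spaces}\label{S_Bun}

Theorem~\ref{T_Main} holds for every upwards directed class. Pasnicu and Phillips asked whether the property of being residually hereditarily in an arbitrary such class likewise passes from the fibers to the section algebra of a bundle over a totally disconnected space. It does not, even for continuous bundles.

\begin{exa}
Let $X \subset (0, 1)$ be a Cantor set consisting of irrational numbers. Let $A$ be the section algebra of the continuous field of rotation algebras $(A_{\eta})_{\eta \in X}$; see~\cite{Rf}. Let $\CC$ be the class of algebras which contain a copy of a nonzero corner of some irrational rotation algebra. Each fiber is simple and has real rank zero, so it is residually hereditarily in~$\CC$.

Suppose that $A \in \CC$, and let $p \in A$ be the identity of a copy of such a corner. This corner has a unique tracial state, and it contains a projection $q$ whose trace $r$ is irrational. Let $\tau_{\eta}$ be the tracial state of~$A_{\eta}$. On the nonempty open set where $p (\eta) \neq 0$, uniqueness gives $\tau_{\eta} (q (\eta)) = r \tau_{\eta} (p (\eta))$. Both traces lie in $\Z + \eta \Z$, and $r$ is irrational, so $\eta \in \mathbb{Q} (r)$. But nonempty open subsets of $X$ are uncountable. Hence $A \notin \CC$.
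\end{exa}

\end{document}
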